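\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\res}{\upharpoonright}
\newcommand{\qk}{\mathbb{Q}_\kappa}
\newcommand{\rk}{\mathbb{R}_\kappa}
\newcommand{\ka}{\kappa}
\newcommand{\kp}{\kappa^+}

\begin{document}

\title{Pairwise Far Aronszajn Trees from Coherent Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Using coherent sequences of functions, we give a short proof of Krueger's theorem that an instance of the proxy principle yields $2^{(\kp)}$ pairwise far normal $\ka$-complete $\rk$-embeddable non-special $\kp$-Aronszajn trees.
\end{abstract}

\maketitle

Two $\kp$-trees are \emph{far} if one cannot find a downwards closed $\kp$-subtree of each, and a club of levels on which these subtrees are isomorphic. The study of isomorphisms on a club goes back to Abraham-Shelah \cite{AS}, who showed that \textsf{PFA} leaves only one normal $\omega_1$-Aronszajn tree up to club isomorphism, whereas the weak diamond gives $2^{\omega_1}$ many. For regular uncountable $\ka$ with $\ka^{<\ka} = \ka$, Chavez-Krueger \cite{CK} obtained $2^{(\kp)}$ pairwise far special $\kp$-Aronszajn trees from $\Diamond(\kp \cap \cof(\ka))$. Krueger \cite{K} then used $2^\ka = \kp$ and an instance of the proxy principle of Brodsky-Rinot \cite{BR} to obtain a pairwise far family of the same size whose members are normal, $\ka$-complete, $\rk$-embeddable, and non-special.

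This article gives a simpler proof of Krueger's theorem, with the same hypotheses and conclusion. We keep his plan, which is to attach to each stationary $S \subseteq \kp \cap \cof(\ka)$ a tree that is special off $S$ and has no stationary antichain below $S$. As in \cite{BR} and \cite{K}, antichains are destroyed by consulting a diamond sequence at the successor points of a ladder. The construction of the tree changes in two ways. First, \cite{K} builds the tree and its embedding together, maintaining five inductive hypotheses and choosing $\ka$ many branches at each level of cofinality $\ka$. We choose one function per level and take all of its small modifications. Normality, completeness, and embeddability then hold regardless of the choices made. Secondly, each branch through a level of $S$ in \cite{K} is built alongside a decreasing sequence of bounds in $\qk$, which has to be continued past limit stages. We require only that the values added at step $i$ be at least $i$, so the analysis of monotone sequences in $\qk$ and $\rk$ is not needed.

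Our recursion is a variant of the one defining Todorcevic's function $\rho_1$, and the passage from a coherent sequence to a tree is standard (see \cite{T87}, \cite{T07}). It is known that the behavior of the trees obtained from walks depends on the ladders. Non-special examples are given by Hru\v{s}\'ak-Mart\'inez Ranero \cite{HM}, Rinot-Schindler \cite{RS}, and Brodsky-Rinot \cite{BR2}, while Inamdar-Rinot \cite[Section 6]{IR} give a condition under which the tree of $\rho_1$ is special. We obtain both behaviors in one tree, on prescribed sets of levels, by altering the recursion directly. None of these results is used below. Apart from textbook facts about stationary sets, the only theorem we quote is that $2^\ka = \kp$ implies $\Diamond(\kp)$, which is also used in \cite{K}.

Section 1 describes the tree of a coherent sequence and states the guessing principles. Section 2 gives a formula for continuing a coherent sequence, and shows that the tree is special on the levels where the formula is followed. Section 3 adds one exception to the formula and proves the theorem.

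\section{Coherent trees and the proxy principle}

Throughout, $\ka$ is a regular uncountable cardinal with $\ka^{<\ka} = \ka$, and $E := \kp \cap \cof(\ka)$.

Our trees are sets of functions from ordinals into $\ka$, closed under initial segments and ordered by inclusion. Thus the height of a node is its domain. We write $T \res X$ for the set of nodes of $T$ with height in $X$. A \emph{$\kp$-tree} has height $\kp$ and levels of size at most $\ka$, and it is \emph{Aronszajn} if no branch meets every level. It is \emph{$\ka$-complete} if chains of size less than $\ka$ have upper bounds. It is \emph{normal} if it has a unique root, nodes of limit height are determined by their predecessors, and each node has two incomparable extensions as well as extensions to all higher levels. The first two requirements are automatic for trees of functions.

A set of nodes is \emph{special} if it can be colored with $\ka$ colors so that distinct comparable nodes get different colors. A \emph{stationary antichain below $X$} is an antichain whose heights form a stationary subset of $X$.

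\begin{lemma}\label{pigeon}
If $T$ is a $\kp$-tree, $X \subseteq \kp$ is stationary, and $T \res X$ is special, then $T$ has a stationary antichain below $X$.
\end{lemma}

\begin{proof}
Pick a node on each level in $X$. A union of $\ka$ non-stationary sets is non-stationary, so stationarily many of these nodes have the same color.
\end{proof}

Let $\qk$ consist of the non-empty subsets of $\ka$ of size less than $\ka$, where $a < b$ if the least element of the symmetric difference of $a$ and $b$ lies in $b$. This is the lexicographic order on characteristic functions. Its Dedekind completion is $\rk$, and a tree is \emph{$\rk$-embeddable} if it has a strictly increasing map into $\rk$.

Two functions \emph{almost agree} on a set if they differ at fewer than $\ka$ of its points.

\begin{definition}
For $\lambda \le \kp$, a sequence $\vec e = \langle e_\alpha : \alpha < \lambda \rangle$ is \emph{coherent} if:
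\begin{enumerate}
\item each $e_\alpha : \alpha \to \ka$ takes every value fewer than $\ka$ times;
\item $e_\alpha$ and $e_\delta$ almost agree on $\alpha$ whenever $\alpha < \delta < \lambda$.
\end{enumerate}
When $\lambda = \kp$, let $T(\vec e)$ be the set of all $x : \alpha \to \ka$, for $\alpha < \kp$, which almost agree with $e_\alpha$ on $\alpha$.
\end{definition}

Every $x \in T(\vec e)$ takes each value fewer than $\ka$ times, so we can define $n_x : \ka \to \ka$ by $n_x(\xi) := \otp(x^{-1}\{\xi\})$. If $x \subseteq y$, then $x^{-1}\{\xi\}$ is an initial segment of $y^{-1}\{\xi\}$. Hence
\begin{equation}\label{count}
x \subseteq y \ \text{ implies } \ n_x(\xi) \le n_y(\xi), \ \text{ with equality only if } \ x^{-1}\{\xi\} = y^{-1}\{\xi\}.
\end{equation}

\begin{lemma}\label{tree}
Let $\vec e$ be a coherent sequence of length $\kp$. Then $T := T(\vec e)$ is a normal $\ka$-complete $\rk$-embeddable $\kp$-Aronszajn tree, and $T \res (\kp \setminus E)$ is special.
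\end{lemma}

\begin{proof}
By coherence $T$ is closed under initial segments, and its levels have size at most $\ka^{<\ka} = \ka$. A node of height $\alpha$ can be extended by any value at $\alpha$, and it can be extended to any level $\delta > \alpha$ by appending $e_\delta \res [\alpha,\delta)$. So $T$ is a normal $\kp$-tree. Since $\ka$ is regular, the union of a chain of fewer than $\ka$ nodes is a node. The union of a cofinal branch would take some value $\kp$ times, and then some node would take that value $\ka$ times. So $T$ is $\ka$-complete and Aronszajn.

For the embedding, fix an injection $p : \ka \times \ka \to \ka$ and let
$$
a_x := \{ p(\xi,\eta) : \xi < \ka, \ \eta \le n_x(\xi) \}.
$$
Both $a_x$ and $\ka \setminus a_x$ are unbounded in $\ka$. The non-empty proper initial segments of $a_x$ belong to $\qk$, and for any $\eta \in \ka \setminus a_x$ they lie below $(a_x \cap \eta) \cup \{\eta\}$. Let $\pi(x)$ be their supremum in $\rk$. If $x \subsetneq y$, then $a_x \subsetneq a_y$ by \eqref{count}. Taking $\xi := \min(a_y \setminus a_x)$ and any $\eta \in \ka \setminus a_x$ above $\xi$, we get
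$$
\pi(x) \le (a_x \cap \eta) \cup \{\eta\} < a_y \cap (\xi+1) \le \pi(y).
$$

Finally, suppose that the height of $x$ is not in $E$. Then $\dom(x)$ has a cofinal subset of size less than $\ka$, so there is $\xi < \ka$ such that $x$ takes values below $\xi$ cofinally often. Color $x$ by $n_x \res \xi$. This uses at most $\ka^{<\ka} = \ka$ colors. If $x \subsetneq y$ had the same color, then they would have the same $\xi$, and $y$ would take a value below $\xi$ outside $\dom(x)$, contrary to \eqref{count}.
\end{proof}

We will use two guessing principles. The first is $\Diamond(\kp)$, given by the next theorem. Under our assumption $\ka^{<\ka} = \ka$ it goes back to Gregory \cite{G}.

\begin{thm}[Shelah \cite{S}]\label{diamond}
If $2^\ka = \kp$, then there are sets $s_\alpha \subseteq \alpha$, for $\alpha < \kp$, such that $\{ \alpha < \kp : s_\alpha = X \cap \alpha \}$ is stationary for every $X \subseteq \kp$.
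\end{thm}

The second is the instance of the proxy principle of \cite{BR} assumed in \cite{K}.

\begin{definition}
For stationary $S \subseteq E$, the principle $\boxtimes^*_\ka(\NS^+ \res S)$ asserts that there are clubs $C_\delta \subseteq \delta$ of order type $\ka$, for $\delta \in E$, with the following property. Whenever $X \subseteq S$ is stationary and $Y \subseteq \kp$ is unbounded, there are stationarily many $\delta \in X$ such that cofinally many non-limit points of $C_\delta$ lie in $Y$.
\end{definition}

A witness for $E$ is also a witness for every stationary $S \subseteq E$.

\section{Special levels}

In this section we describe the default way to continue a coherent sequence. No guessing is involved. For each limit ordinal $\delta < \kp$ fix a \emph{ladder}, that is, an increasing continuous sequence $\langle \delta[i] : i < \cf(\delta) \rangle$ cofinal in $\delta$ with $\delta[0] = 0$. The intervals $I^\delta_i := [\delta[i],\delta[i+1])$ partition $\delta$.

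\begin{lemma}\label{glue}
Let $\delta < \kp$ be a limit ordinal, $\langle e_\alpha : \alpha < \delta \rangle$ a coherent sequence, and $e_\delta : \delta \to \ka$. Suppose that on each interval $I^\delta_i$, the function $e_\delta$ takes only values $\ge i$ and almost agrees with $e_{\delta[i+1]}$. Then $\langle e_\alpha : \alpha \le \delta \rangle$ is coherent.
\end{lemma}

\begin{proof}
A value $\xi$ is taken by $e_\delta$ only on the intervals $I^\delta_i$ with $i \le \xi$, and fewer than $\ka$ times on each. An ordinal $\alpha < \delta$ meets fewer than $\ka$ of the intervals, and on $I^\delta_i \cap \alpha$ both $e_\alpha$ and $e_\delta$ almost agree with $e_{\delta[i+1]}$. Both requirements now follow from the regularity of $\ka$.
\end{proof}

Given a coherent sequence of limit length $\delta < \kp$, define $m_\delta : \delta \to \ka$ by
$$
m_\delta(\beta) :=
\begin{cases}
i & \text{if } \beta = \delta[i], \\
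\max\{ e_{\delta[i+1]}(\beta), \, i+2 \} & \text{if } \delta[i] < \beta < \delta[i+1].
\end{cases}
$$
Since $e_{\delta[i+1]}$ is below $i+2$ at fewer than $\ka$ points, the choice $e_\delta := m_\delta$ meets the hypothesis of Lemma \ref{glue}. The formula is arranged so that a tail of the ladder can be recovered from a tail of $m_\delta$.

\begin{lemma}\label{special}
Let $\vec e$ be a coherent sequence of length $\kp$, and let $Z \subseteq E$ be such that $e_\delta = m_\delta$ for all $\delta \in Z$. Then $T(\vec e) \res Z$ is special.
\end{lemma}

\begin{proof}
Let $x$ be a node of height $\delta \in Z$. As $\cf(\delta) = \ka$, we can choose $i < \ka$ such that $x$ equals $m_\delta$ on $[\delta[i],\delta)$. By the definition of $m_\delta$:
\begin{enumerate}
\item[(a)] $\delta[i]$ is the last point at which $x$ has value $i$;
\item[(b)] for $i \le j < \ka$, $\delta[j+1]$ is the first point above $\delta[j]$ at which $x$ has value $j+1$.
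\end{enumerate}
Color $x$ by the pair $(i,n_x(i))$.

Suppose that $x \subseteq y$ have the same color, and heights $\delta$ and $\gamma$ in $Z$. Then $x^{-1}\{i\} = y^{-1}\{i\}$ by \eqref{count}, so $\delta[i] = \gamma[i]$ by (a). By induction, using (b) at successors and continuity at limits, $\delta[j] = \gamma[j]$ whenever $i \le j < \ka$. Hence $\delta = \gamma$ and $x = y$.
\end{proof}

\section{A pairwise far family of coherent trees}

We can now prove the main theorem of \cite{K}.

\begin{thm}[Krueger]\label{main}
Suppose that $\ka$ is regular and uncountable, $\ka^{<\ka} = \ka$, $2^\ka = \kp$, and $\boxtimes^*_\ka(\NS^+ \res E)$ holds. Then there are $2^{(\kp)}$ pairwise far $\kp$-Aronszajn trees, each of which is normal, $\ka$-complete, $\rk$-embeddable, and non-special. Moreover, whenever $T$ and $U$ are distinct trees among these, there is a stationary $S_{T,U} \subseteq E$ such that $U \res S_{T,U}$ is special and $T$ has no stationary antichain below $S_{T,U}$.
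\end{thm}

It is a consequence of the following result, which is \cite[Theorem 3.2]{K} with the added information that the tree comes from a coherent sequence.

\begin{thm}\label{one}
Suppose that $\ka$ is regular and uncountable, $\ka^{<\ka} = \ka$, $2^\ka = \kp$, $S \subseteq E$ is stationary, and $\boxtimes^*_\ka(\NS^+ \res S)$ holds. Then there is a coherent sequence $\vec e$ of length $\kp$ such that, for $T_S := T(\vec e)$:
\begin{enumerate}
\item $T_S \res (\kp \setminus S)$ is special;
\item $T_S$ has no stationary antichain below $S$.
\end{enumerate}
\end{thm}

By Lemma \ref{tree}, $T_S$ is a normal $\ka$-complete $\rk$-embeddable $\kp$-Aronszajn tree. By (2) and Lemma \ref{pigeon}, it is not special.

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{one}]
We argue as in \cite{K}. By Ulam's theorem, split $E$ into stationary sets $E_{\alpha,k}$, for $\alpha < \kp$ and $k < 2$. For $h : \kp \to 2$ let $S_h := \bigcup_{\alpha < \kp} E_{\alpha,h(\alpha)}$. The family consists of the trees $T_{S_h}$.

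Consider $T = T_{S_g}$ and $U = T_{S_h}$ with $g \ne h$. The set $S_{T,U} := S_g \setminus S_h$ contains some $E_{\alpha,k}$, so it is stationary. By (1), $U \res S_{T,U}$ is special, and by (2), $T$ has no stationary antichain below $S_{T,U}$.

Suppose that $U' \subseteq U$ and $T' \subseteq T$ are downwards closed $\kp$-trees, $C \subseteq \kp$ is a club, and $f : U' \res C \to T' \res C$ is an isomorphism. In either restricted tree, the predecessors of a node of height $\delta$ have order type $\otp(C \cap \delta)$, so $f$ preserves heights. By Lemma \ref{pigeon}, $U'$ has a stationary antichain below $C \cap S_{T,U}$. Its image under $f$ is a stationary antichain of $T$ below $S_{T,U}$, which is impossible. So $T$ and $U$ are far, and in particular distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Fix $\langle s_\alpha : \alpha < \kp \rangle$ as in Theorem \ref{diamond} and a witness $\langle C_\delta : \delta \in E \rangle$ to $\boxtimes^*_\ka(\NS^+ \res S)$. For $\delta \in E$, let the ladder on $\delta$ enumerate $C_\delta \cup \{0\}$, and choose the other ladders arbitrarily. The non-zero non-limit points of $C_\delta$ have the form $\delta[i+1]$, so:
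\begin{itemize}
\item[$(*)$] for all stationary $X \subseteq S$ and unbounded $Y \subseteq \kp$, there are $\delta \in X$ and $i < \ka$ with $\delta[i+1] \in Y$.
\end{itemize}
Write $x \le_i y$ if $x \subseteq y$ and $y(\beta) \ge i$ for all $\beta \in \dom(y) \setminus \dom(x)$.

We define $\vec e$ by recursion. Let $e_0 := \emptyset$ and $e_{\alpha+1} := e_\alpha \cup \{ (\alpha,0) \}$. For limit $\delta \notin S$ let $e_\delta := m_\delta$. For $\delta \in S$, define $e_\delta$ on the intervals $I^\delta_i$ in order, by the following rule.
\begin{quote}
If there is $\gamma \in s_{\delta[i+1]}$ with $e_\delta \res \delta[i] \le_i e_\gamma$, take the least one and let $e_\delta$ copy $e_\gamma$ on $[\delta[i],\gamma)$, so that $e_\gamma \subseteq e_\delta$. At all points of $I^\delta_i$ not covered by this instruction, let $e_\delta$ equal $m_\delta$.
\end{quote}
Any such $\gamma$ is below $\delta[i+1]$, the copied values are at least $i$, and $e_\gamma$ almost agrees with $e_{\delta[i+1]}$ on $\gamma$. So Lemma \ref{glue} applies at every limit stage, and $\vec e$ is coherent. Property (1) follows from Lemma \ref{tree} and from Lemma \ref{special} with $Z = E \setminus S$, since a union of two special sets is special.

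For (2), let $X \subseteq S$ be stationary and let $x_\delta \in T_S$ have height $\delta$ for each $\delta \in X$. We will find $\gamma < \delta$ in $X$ with $x_\gamma \subseteq x_\delta$. Each $\delta \in X$ has cofinality $\ka$, so $x_\delta$ equals $e_\delta$ on a tail of $\delta$. By pressing down, and since levels have size at most $\ka$, we may shrink $X$ to a stationary set for which there is $\beta < \min(X)$ such that $x_\delta \res \beta$ does not depend on $\delta$, and $x_\delta$ equals $e_\delta$ on $[\beta,\delta)$. It is now enough to find $\gamma < \delta$ in $X$ with $e_\gamma \subseteq e_\delta$.

Since levels have size at most $\ka$, there is a club $D$ of ordinals $\alpha < \kp$ with this closure property: if $x \in T_S \res \alpha$, $i < \ka$, and $x \le_i e_\gamma$ for some $\gamma \in X$, then the least such $\gamma$ is below $\alpha$. The set
$$
Y := \{ \alpha \in D : s_\alpha = X \cap \alpha \}
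$$
is stationary. By $(*)$, fix $\delta \in X$ and $i < \ka$ with $\alpha := \delta[i+1] \in Y$.

The node $x := e_\delta \res \delta[i]$ lies in $T_S \res \alpha$. We have $x \le_i e_\delta$, because $e_\delta$ takes only values $\ge j$ on each $I^\delta_j$. As $\delta \in X$ and $\alpha \in D$, there is $\gamma \in X \cap \alpha = s_\alpha$ with $x \le_i e_\gamma$. For the least such $\gamma$, the rule made $e_\gamma \subseteq e_\delta$, as required.
\end{proof}

We close with two observations. The proxy principle was used only through $(*)$, and only for stationary $Y$, so this consequence may replace it in both theorems. Also, the trees obtained are homogeneous: if $x$ and $y$ are nodes of $T_S$ of the same height, then replacing the initial segment $x$ by $y$ is an isomorphism from the cone above $x$ onto the cone above $y$.

\end{document}
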